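\documentclass[12pt,aps,pra,amsmath,amssymb,amsfonts,nofootinbib,tightenlines]{revtex4}
\usepackage{times,hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Random decoupling schemes with \\ exponentially small sensitivity to slow noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a random decoupling scheme for an arbitrary $d$-level system
coupled to a quantum environment. With $T/\Delta t$ pulses in a time $T$,
its error probability is
$O(T\Delta t\,[\delta^2+\lambda^2e^{-c\sqrt{N_c}/d}])$. Here $\lambda$
bounds the slowly varying part of the interaction, $\delta$ bounds an
arbitrarily fluctuating remainder, and $N_c\gtrsim d^2\ln^2 d$ is the number
of pulses in a cycle that is short on the time scales of the slow noise.
The Viola--Knill bound is the same expression without the exponential. For
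slow noise, $O(d^2\ln^2(d/\epsilon))$ pulses per correlation time give error
$\epsilon$, whereas nested Uhrig decoupling of $n$ qubits has a cost of
degree $2n$ in the order of suppression. Lower bounds show that the term in
$\delta$ and the factor $d^2$ are unavoidable.
\end{abstract}

\maketitle

Dynamical decoupling protects a quantum system by rotating it so rapidly that
unwanted interactions average out, with no need for ancillas or
measurements~\cite{VKL}. Viola and Knill showed that the rotations may be
chosen at random~\cite{VK}. Pulses separated by $\Delta t$ then reduce the
error probability caused by an interaction of strength $\lambda$ to
$O(T\Delta t\,\lambda^2)$ after a time $T$. This holds in every finite
dimension, with or without an environment, and for any time dependence of the
interaction. Convergence is slow, however: an error $\epsilon$ costs of the
order of $1/\epsilon$ pulses. Hybrids of random and cyclic control replace
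$\Delta t$ by a higher power when the Hamiltonian is static~\cite{KA,SV}.

Much faster convergence is known in three situations, each with a drawback.
First, for $n$ qubits and a bounded environment, concatenated~\cite{CDD} and
nested Uhrig sequences~\cite{UDD,QDD,NUDD} cancel the error to any order $p$
in time. The latter use $(p+1)^{2n}$ intervals, so that the degree of the cost
grows with the system size. Conjugating such a sequence by a random pulse
improves its trace-distance error~\cite{YKM}, but leaves this degree
unchanged. Second, Kim and Marvian obtained sequences of $O(4^np)$
pulses~\cite{KM}, which cancel only the terms linear in the coupling. Third,
for a closed $d$-level system with a static Hamiltonian, Chen recently showed
that $O(d^2\ln(d/\epsilon))$ pulses suffice~\cite{Chen}, improving on
recursive refocusing~\cite{SCHL} and generalizing the universally robust qubit
sequences~\cite{UR}. That result requires the same $d\times d$ evolution in
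every interval, which excludes both drift and a quantum environment. In
addition, no fixed sequence retains the protection of Ref.~\cite{VK} against
arbitrary fluctuations.

In this Letter, we give a single random scheme which keeps that protection
and suppresses slow noise, to all orders in the coupling, at a cost
\emph{quadratic} in both $d$ and $\ln(d/\epsilon)$. To our knowledge, it is
the first scheme for general open systems whose cost is polynomial in both.
We start from the phase sweep of Ref.~\cite{Chen} and prove an averaging
property of it that survives in the presence of an environment. We then run
the sweep on a nonuniform clock, borrowed from double-exponential
quadrature~\cite{TM}, and at a random speed, as is done with grids in
randomized integration~\cite{KN}. We bound the resulting error, and we prove
lower bounds which delimit the room for further improvement.

{\it Decoupling setting.} We use the framework of Ref.~\cite{VK}. A system $S$
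of dimension $d\ge2$ and an environment $E$ evolve under
$H_0(t)=\id_S\otimes H_E+\sum_aJ_a(t)\otimes B_a$, with traceless $J_a(t)$.
The internal Hamiltonian of $S$ is one of the terms of the sum, and a closed
system corresponds to a one-dimensional $E$. Put
$$ H'(t)=\sum_aJ_a(t)\otimes e^{iH_Et}B_ae^{-iH_Et}\:, $$
so that $\tr_SH'(t)=0$. The controller draws a piecewise constant path
$U_c(t)$ of unitaries on $S$, whose jumps are ideal pulses. The path is known
to the controller, so it can be undone by one final pulse. The logical
propagator $\tilde U(T)$ is generated by $U_c^\dagger(t)H'(t)U_c(t)$, and the
worst-case error probability is
\begin{equation}
\epsilon_T=\sup_{\psi,\phi}\ \EE\,\big\|(P_\psi^\perp\otimes\id_E)\,
\tilde U(T)\,|\psi\rangle|\phi\rangle\big\|^2\:,\qquad
P_\psi^\perp=\id_S-|\psi\rangle\langle\psi|\:.
\label{err}
\end{equation}
Here $\psi$ and $\phi$ are unit vectors of $S$ and of the purified
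environment, and $\EE$ averages over paths. For operators, $\|\cdot\|$ is the
operator norm. Unless stated otherwise, $c$, $C$ and the constants implied by
$O(\cdot)$ are positive and absolute.

Our decoupler has three parameters: a cycle time $T_c$, an integer $K\ge1$,
and a real number $\ell\ge\ln M$, where
$$ L=dK+1\:,\qquad M=dL\:. $$
In a basis $|0\rangle,\ldots,|d-1\rangle$, let
$X|x\rangle=|x+1\bmod d\rangle$ and $R(\theta)|x\rangle=e^{ix\theta}|x\rangle$.
The \emph{frames} are
\begin{equation}
g_j=R(j\alpha)X^j\:,\qquad\alpha=2\pi K/M\:,\qquad j\in{\mathbb Z}\:,
\label{frames}
\end{equation}
and have period $M$. Each pulse $g_{j+1}g_j^\dagger$ is a cyclic shift combined
with a linearly advancing phase on one basis state. Up to fixed phases and the
size of the step, this is the sweep of Ref.~\cite{Chen}.

The \emph{clock} fixes the times at which the frames change. Set
\begin{equation}
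w=M\ell/6\:,\qquad D=w\ln(2+2\ell)\:,\qquad
N_c=10D\:,\qquad\Delta t=T_c/N_c\:.
\label{par}
\end{equation}
Let $\rho$ be the convolution of the uniform probability density on $[-D,D]$
with the probability density proportional to $e^{-\cosh(u/w)}$. Then
$\tau(u)=T_c\int_{-\infty}^u\rho$ maps the real line increasingly onto
$(0,T_c)$.

At the start of every cycle, the controller independently draws a speed
$\kappa$, uniform in $[1,2]$, and two Haar-random unitaries $V,W$. With time
measured from the start of the cycle, it applies
\begin{equation}
U_c(\tau(u))=V\,g_{\lfloor\kappa u\rfloor}\,W\qquad\text{for }|u|\le2D\:,
\label{path}
\end{equation}
and holds $U_c$ constant on each of the two remaining end segments. A cycle
contains at most $8D+2\le N_c$ pulses, including the initial one. Thus a time
$T$ that is a multiple of $T_c$ contains at most $T/\Delta t$ pulses, which is
the budget of Ref.~\cite{VK}.

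{\it Error bounds.} Ordinary decoupling rests on the fact that the group
average of one operator acts trivially on $S$. The frames (\ref{frames}) have
a stronger property, which concerns products of operators taken at unrelated
positions of the sequence.

\vspace*{1mm}

{\bf Lemma}. {\it Let $1\le r\le K$, let $A_1,\ldots,A_r$ be bounded
operators on $S$ and $E$, and let $j_1,\ldots,j_r$ be integers. Then}
\begin{equation}
\frac1M\sum_{b=0}^{M-1}\big(g_{j_r+b}^\dagger A_rg_{j_r+b}\big)\cdots
\big(g_{j_1+b}^\dagger A_1g_{j_1+b}\big)=\id_S\otimes B
\label{shift}
\end{equation}
{\it for some operator $B$ on $E$.}

\vspace*{1mm}

Our main result is the following:

\vspace*{1mm}

{\bf Theorem 1}. {\it Let $H'(t)=H_s(t)+H_f(t)$, where both terms are
Hermitian for real $t$ and have zero partial trace over $S$. Suppose that
$(i)$ $H_s$ extends holomorphically to the strip $|{\rm Im}\,t|<1/\Omega$,
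where $\|H_s(t)\|\le\lambda$. $(ii)$ $H_f$ is strongly measurable, with
$\|H_f(t)\|\le\delta$. $(iii)$ $3\Lambda T_c\le1$, where
$\Lambda=\max\{\lambda,\delta,\Omega\}$. Then, for every multiple $T$ of
$T_c$, the decoupler (\ref{path}) achieves}
\begin{equation}
\sqrt{\epsilon_T}\ \le\ 12\,\delta\sqrt{T\Delta t}
+\lambda\sqrt{TT_c}\left[17e^{-\ell}+\frac{(\lambda T_c)^K}{(K+1)!}\right].
\label{main}
\end{equation}
{\it In particular, if $\ell\ge6\ln d$ and $K$ is the least integer with
$(K+1)!\ge e^\ell$, then $N_c=\Theta(d^2\ell^2)$ and}
\begin{equation}
\epsilon_T=O\Big(T\Delta t\,\big[\delta^2+\lambda^2e^{-c\sqrt{N_c}/d}\big]\Big)\:.
\label{main2}
\end{equation}

The splitting into a slow and a fast part enters only the analysis, so the
best admissible splitting applies automatically. The choice $H_s=0$ returns
the bounds of Theorems 1 and 2 of Ref.~\cite{VK} whenever $(iii)$ holds. At the
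other extreme, let the coupling $H_I=\sum_aJ_a\otimes B_a$ be static, and let
the spectrum of $H_E$ lie in an interval of length $\Omega$. This is the
standard setting of high-order decoupling. Then
$\|H'(t)\|\le e^{\Omega|{\rm Im}\,t|}\|H_I\|$, and we may take $\delta=0$ and
$\lambda=e\|H_I\|$.

The proof is given in the Appendix; its mechanism is as follows. Slide the
clock by an offset $s$ relative to the sequence of frames. Because $\tau$ maps
the entire line onto the cycle, sliding creates no boundary terms, and each
term of the Dyson series becomes a periodic function of $s$. By the Lemma, the
terms of order at most $K$ have mean values which act on $E$ alone. For slow
noise, these periodic functions are also holomorphic and bounded in a strip
whose width is proportional to $\ell$ periods. They therefore differ from
their mean values by $O(e^{-\ell})$. In other words, a \emph{single} control
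path performs the average (\ref{shift}) almost exactly.

Fast noise is handled by the random choices. The unitary $V$ distributes it
over about $d^2$ modulation frequencies, and the speed $\kappa$ broadens these
into a spectrum of bounded density. No fluctuation can then stay in resonance
with the control. Finally, $W$ makes the errors of successive cycles add in
probability, as in embedded decoupling~\cite{KA}.

{\it Limits to random decoherence suppression.} Equation (\ref{main2})
improves on Ref.~\cite{VK} only for the slow part of the noise, and only when
more than $d^2$ pulses fit in a cycle. Both restrictions are intrinsic, even
for closed systems.

\vspace*{1mm}

{\bf Theorem 2}. {\it Suppose that $(i)$ $U_c(t)$ is any random piecewise
constant unitary path with at most $N\ge1$ jumps in $(0,T)$.
$(ii)$ $\Omega=1/(3T)$ and $\lambda,\delta\le\Omega$. Then some closed-system
Hamiltonian satisfying assumptions $(i)$ and $(ii)$ of Theorem 1 has}
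\begin{equation}
\epsilon_T\ \ge\ \frac{T^2}{N}\,
\max\Big\{\frac{\delta^2}{25},\ c\,\lambda_*^2\,e^{-CN/d^2}\Big\}\:,\qquad
\lambda_*=\min\Big\{\lambda,\frac1{T\sqrt N}\Big\}\:.
\label{lower}
\end{equation}

Since $T^2/N=T\Delta t$ for $N=T/\Delta t$, the first term of
Eq.~(\ref{main2}) is optimal up to a constant over one cycle. For
$N\lesssim d^2$ and weak coupling, the bound of Ref.~\cite{VK} is optimal even
for slow noise. For larger $N$, the error can decay at most exponentially in
$N/d^2$, while Theorem 1 achieves exponential decay in the square root of the
same variable.

{\it Comparison with high-order decoupling.} Consider first purely slow noise.
Take $T_c=T/\lceil3\Lambda T\rceil$, and choose $K$ as in the second part of
Theorem 1. Equation (\ref{main}) gives
$\epsilon_T\le108\,\lambda Te^{-2\ell}$, so an error $\epsilon<1$ is reached
with
\begin{equation}
N=O\Big(d^2(1+\Lambda T)\,\ln^2\frac{d(1+\lambda T)}{\epsilon}\Big)
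\label{count}
\end{equation}
pulses. The bounds for nested Uhrig decoupling decay factorially in the
order~\cite{XUL}, and hence call for $p\sim\ell/\ln\ell$ when
$\epsilon\sim e^{-2\ell}$. For $n$ qubits, $\Lambda T\sim\lambda T\sim1$ and
$\ell\gtrsim n$, the sufficient pulse numbers of Ref.~\cite{VK}, of
Ref.~\cite{NUDD} and of the present scheme are therefore
$$ O(e^{2\ell})\qquad\text{vs}\qquad\big[O(\ell/\ln\ell)\big]^{2n}
\qquad\text{vs}\qquad O(4^n\ell^2)\:. $$
The last is asymptotically smallest for every $n\ge2$. At $\epsilon=2^{-n}$,
for example, it replaces $2^{O(n\ln n)}$ by $O(4^nn^2)$. For one strongly
coupled qubit, quadratic decoupling~\cite{QDD} remains shorter by a factor of
order $\ln^2\ell$.

At weak coupling it pays to choose $K$ and $\ell$ separately. Let
$T=T_c=1/(3\Omega)$, fix $d$ and $K$, and put $\ell=K\ln(1/\lambda T)$ with
$\lambda T\to0$. Equation (\ref{main}) gives an error amplitude
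$O((\lambda T)^{K+1})$ with $O(d^2K\ell\ln\ell)$ pulses. The guarantee for the
linear-cost sequences of Ref.~\cite{KM} stops at an amplitude
$O((\lambda T)^2)$, and the count for quadratic decoupling is of order
$\ell^2/\ln^2\ell$. Thus any fixed power of the coupling is now reached at
nearly linear cost, which is a gain even for one qubit. By Theorem 2, every
scheme needs at least $c\,d^2\ell$ pulses here, so the count is optimal up to
a factor $O(K\ln\ell)$.

Fast noise separates the schemes further. Against a deterministic path, the
Hamiltonian $H_f(t)=\delta\,U_c(t)\sigma U_c^\dagger(t)$, with $\sigma$ a Pauli
operator, is constant in the logical frame. It causes an error
$\sin^2(\delta T)$ however many pulses are used. Under Theorem 1, its
contribution is $O(T\Delta t\,\delta^2)$.

{\it Generalizations and applications.} Theorem 1 also improves the rate for
noise of finite smoothness. Suppose that $H'(t)$ and its first $r$ derivatives
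are bounded on the real line, and set $\Omega=1/(3T_c)$. Let $H_s$ be the
convolution of $H'$ with $\Omega\chi(\Omega t)$, where the Fourier transform
of $\chi$ is smooth, real, even, supported in $[-1,1]$, and equal to $1$ near
the origin. Then $\lambda=O(\sup\|H'\|)$, and Taylor's theorem gives
$\delta=O(T_c^r)$. Taking $\ell$ to be a sufficiently large multiple of
$\ln(T/T_c)$, we find
$$ \epsilon_T=O\big(\Delta t^{\,2r+1}\ln^{4r}(T/\Delta t)\big)
\qquad\text{as }\Delta t\to0\:, $$
with constants depending on $d$, $r$, $T$ and the bounds on $H'$. The rate of
Ref.~\cite{VK} corresponds to $r=0$.

The proof uses only second moments of $V$ and first moments of $W$. On $n$
qubits they may be replaced by a random Clifford and a random Pauli operator.
Since $R(\theta)$ is a product of one-qubit phase gates and $X$ is a binary
increment, each pulse has a circuit of size polynomial in $n$. Two costs should
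nevertheless be kept in mind. The pulses are entangling, unlike those of
Refs.~\cite{NUDD,KM}. Moreover, $\Delta t$ measures the mean spacing only, and
the intervals near the ends of a cycle are exponentially short in $\ell$. Our
bounds count ideal pulses. They do not cover pulse errors or a prescribed
minimum spacing.

{\it Conclusion.} The robustness of random decoupling is compatible with
convergence faster than any power of the pulse rate. For an arbitrary open
$d$-level system, slow noise is removed at a cost quadratic in $d$ and in the
logarithm of the accuracy, while all remaining noise is suppressed at the
optimal rate $T\Delta t\,\delta^2$. We have not determined whether the square
of the logarithm in Eq.~(\ref{count}) is necessary at strong coupling, nor
whether the same cost can be reached with one-qubit pulses.

\vspace*{5mm}

\noindent{\bf Appendix }\hrulefill

\vspace{1mm}

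We prove the Lemma, Theorem 1 and Theorem 2, in this order. Integrals of
operators are understood in the strong sense, and we write $B$ for
$\id_S\otimes B$.

\vspace{1mm}

{\it Proof of the Lemma}. The argument converts translations of the control
into symmetries of $S$, in the spirit of the emergent symmetries of driven
systems~\cite{EHD}. Define
$$ F(\theta)=\prod_{i=r}^{1}X^{-j_i}R(\theta+j_i\alpha)^\dagger A_i\,
R(\theta+j_i\alpha)X^{j_i}\:, $$
with the factors ordered as in Eq.~(\ref{shift}). The $b$th term of that
equation is $X^{-b}F(b\alpha)X^b$. Each factor of $F$ is a trigonometric
polynomial of degree at most $d-1$, so $F$ has degree at most $K(d-1)<L$. Let
$\bar F$ be its constant coefficient.

Write $b=b_0+db_1$ with $0\le b_0<d$ and $0\le b_1<L$. Then $X^b=X^{b_0}$ and
$b\alpha=b_0\alpha+2\pi Kb_1/L$. Since $K$ and $L$ are coprime, the average
over $b_1$ removes every nonconstant coefficient of $F$. The left side of
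Eq.~(\ref{shift}) therefore equals $d^{-1}\sum_{b_0}X^{-b_0}\bar FX^{b_0}$.

Let $Z=R(2\pi/d)$. From $ZX=e^{2\pi i/d}XZ$ we get
$F(\theta+2\pi/d)=Z^\dagger F(\theta)Z$, so $\bar F$ commutes with $Z$. The
eigenvalues of $Z$ on $S$ are distinct, whence
$\bar F=\sum_x|x\rangle\langle x|\otimes B_x$. The average over $b_0$ turns
this into $\id_S\otimes d^{-1}\sum_xB_x$.\hfill$\Box$

\vspace{1mm}

{\it Proof of Theorem 1}. For a random operator $Y$ on $S$ and $E$, put
$$ \tn{Y}=\sup_{\|\phi\|=1}\Big(\EE\,\frac1d\langle\phi|\tr_S(Y^\dagger Y)
|\phi\rangle\Big)^{1/2}. $$
This is a seminorm, and it is at most the supremum of $\|Y\|$. If $Y'$ is any
random operator with $\|Y'\|\le y$, then $\tn{Y'Y}\le y\,\tn{Y}$, even when
$Y'$ and $Y$ are correlated.

\vspace{1mm}

{\it Step 1: Reduction to one cycle.} Let $n=T/T_c$. The propagator of the
$i$th cycle has the form $\tilde U_i=W_i^\dagger U_iW_i$, where $U_i$ depends
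only on $\kappa_i$ and $V_i$. Its average over $W_i$ is the contraction
$C_i=d^{-1}\tr_SU_i$, which acts on $E$. With
$\Psi_0=|\psi\rangle|\phi\rangle$ and $\Psi_i=\tilde U_i\Psi_{i-1}$, we have
$$ \Psi_n-C_n\cdots C_1\Psi_0=\sum_{i=1}^nC_n\cdots C_{i+1}
(\tilde U_i-C_i)\Psi_{i-1}\:. $$
Condition on all the $\kappa$'s and $V$'s. The $i$th term then depends only on
$W_1,\ldots,W_i$ and has zero mean over $W_i$, so distinct terms are
orthogonal in expectation. Since $P_\psi^\perp$ annihilates
$C_n\cdots C_1\Psi_0$, the expectation in Eq.~(\ref{err}) is at most
$\sum_i\EE\|(\tilde U_i-C_i)\Psi_{i-1}\|^2$.

The state $\Psi_{i-1}$ is independent of the choices made in cycle $i$. For any
operator $B_i$ on $E$ that depends only on $\kappa_i$ and $V_i$,
$$ \EE_{W_i}(\tilde U_i-C_i)^\dagger(\tilde U_i-C_i)
=\frac1d\tr_S\big[(U_i-C_i)^\dagger(U_i-C_i)\big]
\le\frac1d\tr_S\big[(U_i-B_i)^\dagger(U_i-B_i)\big]\:, $$
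because the last two expressions differ by $(C_i-B_i)^\dagger(C_i-B_i)$.
Consequently,
\begin{equation}
\epsilon_T\le\sum_{i=1}^n\tn{U_i-B_i}^2\:.
\label{cycles}
\end{equation}
From now on we consider one cycle, start it at time $0$, and set $W=\id$.

\vspace{1mm}

{\it Step 2: Properties of the clock.} Since $\rho\le1/(2D)$,
\begin{equation}
0<\tau'(u)\le5\Delta t\qquad\text{for real }u\:.
\label{slope}
\end{equation}
Let $I(a)=\int e^{-a\cosh x}dx$. The substitution $v=\sinh(x/2)$ gives
$$ I(a)=2e^{-a}\int e^{-2av^2}(1+v^2)^{-1/2}dv\:, $$
and rescaling $v$ by $\sqrt2$ shows that $I(1/2)\le\sqrt{2e}\,I(1)$. For
$|y|\le\pi/3$ we have $|e^{-\cosh(x+iy)}|\le e^{-(\cosh x)/2}$. Hence $\rho$
and $\tau$ are entire, $\rho$ decays doubly exponentially in the strip
$|{\rm Im}\,s|\le\pi w/3$, and in this strip
\begin{equation}
|\tau(s)|\le\int_{-\infty}^{\infty}|\tau'(u+s)|\,du\le\sqrt{2e}\,T_c<3T_c\:.
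\label{length}
\end{equation}

For $x,y\ge0$ we have $\cosh(x+y)\ge\cosh x+\cosh y-1$. The density
proportional to $e^{-\cosh(u/w)}$ therefore has mass at most
$e^{1-\cosh(D/w)}\le e^{-\ell}$ outside $[-D,D]$. It follows that $\rho$ has
mass at most $e^{-\ell}$ outside $[-2D,2D]$.

Call the path (\ref{path}), continued to all real $u$, the \emph{ideal} path.
Let $\tilde H_s$ and $\tilde H_f$ be the two parts of the Hamiltonian in its
logical frame. Let $U(t,t')$ and $U_s(t,t')$ be the propagators generated by
$\tilde H_s+\tilde H_f$ and by $\tilde H_s$. The ideal and actual paths differ
during a time at most $T_ce^{-\ell}$, so
\begin{equation}
\|U_i-U(T_c,0)\|\le2(\lambda+\delta)T_ce^{-\ell}
\le2\lambda T_ce^{-\ell}+2\delta\sqrt{T_c\Delta t}\:.
\label{trunc}
\end{equation}
The second inequality uses $e^\ell\ge M\ge6$, which implies
\begin{equation}
N_ce^{-2\ell}\le\tfrac53\,\ell\ln(2+2\ell)\,e^{-\ell}\le1\:.
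\label{Nc}
\end{equation}

\vspace{1mm}

{\it Step 3: The slow part.} Fix $\kappa$ and $V$. For
$|{\rm Im}\,s|\le\pi w/3$ and real $u$, define
\begin{align*}
G_s(u)&=\tau'(u+s)\,g_{\lfloor\kappa u\rfloor}^\dagger V^\dagger
H_s(\tau(u+s))\,V g_{\lfloor\kappa u\rfloor}\:,\\
Y(s)&=\sum_{r=1}^K(-i)^r\int_{u_1<\cdots<u_r}G_s(u_r)\cdots G_s(u_1)\,
du_1\cdots du_r\:.
\end{align*}
By Eq.~(\ref{length}) and assumption $(iii)$, the argument of $H_s$ lies in the
strip of assumption $(i)$, and $\int\|G_s(u)\|du\le3\lambda T_c\le1$. The
integrands are holomorphic in $s$ and are dominated locally uniformly. Thus
$Y$ is holomorphic inside the strip and continuous on its closure, with
$$ \|Y(s)\|\le e^{3\lambda T_c}-1\le6\lambda T_c\:. $$
At $s=0$, the substitution $t=\tau(u)$ identifies $\id+Y(0)$ with the Dyson
series of $U_s(T_c,0)$ through order $K$. The integral form of the remainder
and unitarity give
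\begin{equation}
\|U_s(T_c,0)-\id-Y(0)\|\le(\lambda T_c)^{K+1}/(K+1)!\:.
\label{dyson}
\end{equation}

For an integer $b$, translate all integration variables in $Y(s-b/\kappa)$ by
$b/\kappa$. The result is the expression for $Y(s)$ with every $g_j$ replaced
by $g_{j+b}$. This has two consequences. First, $Y$ has period $M/\kappa$, so
that $Y(s)=\sum_m\hat Y_me^{2\pi im\kappa s/M}$. Second, the Lemma applied
under the integrals shows that $M^{-1}\sum_{b=0}^{M-1}Y(s-b/\kappa)$ acts on
$E$ alone. Averaging over real $s$ in one period, we find that $\hat Y_0$ acts
on $E$ alone.

For $m\ne0$, moving the contour in the formula for $\hat Y_m$ to an edge of
the strip yields
$$ \|\hat Y_m\|\le6\lambda T_c\exp\Big(-\frac{2\pi|m|\kappa}{M}\,
\frac{\pi w}{3}\Big)\le6\lambda T_c\,e^{-|m|\ell}\:, $$
since $w=M\ell/6$, $\kappa\ge1$ and $\pi^2>9$. As $e^{-\ell}\le1/6$, the sum
over $m\ne0$ is at most $15\lambda T_ce^{-\ell}$. With $B_i=\id+\hat Y_0$,
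Eq.~(\ref{dyson}) now gives
\begin{equation}
\|U_s(T_c,0)-B_i\|\le\lambda T_c\Big[15e^{-\ell}
+\frac{(\lambda T_c)^K}{(K+1)!}\Big]\:.
\label{slow}
\end{equation}

\vspace{1mm}

{\it Step 4: A variance bound.} Put $A_f(t)=\int_0^t\tilde H_f$,
$A_s(t)=\int_0^t\tilde H_s$ and $\gamma=\sqrt{20\,T_c\Delta t}$. We claim that,
for $0\le t\le T_c$,
\begin{equation}
\tn{A_f(t)}\le\delta\gamma\:,\qquad\tn{A_s(t)}\le\lambda\gamma\:.
\label{var}
\end{equation}
Only the norm bound and the vanishing partial trace will be used, so it
suffices to treat $A_f$.

Fix a unit vector $\phi$ of $E$. Give the traceless matrices on $S$ the inner
product $d^{-1}\tr(A^\dagger A')$, and let ${\cal K}$ be the tensor product of
this space with the state space of $E$. An operator $A$ with $\tr_SA=0$ defines
a vector $A\phi\in{\cal K}$, of squared norm
$d^{-1}\langle\phi|\tr_S(A^\dagger A)|\phi\rangle$. Let
$f(u)=\tau'(u)H_f(\tau(u))\phi$ if $\tau(u)\le t$, and $f(u)=0$ otherwise. Then
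$f$ is integrable, and Eq.~(\ref{slope}) gives
\begin{equation}
\int\|f(u)\|^2du\le5\,\Delta t\,T_c\,\delta^2\:.
\label{L2}
\end{equation}

Let $f_j$ be the integral of $f$ over $\{u:\lfloor\kappa u\rfloor=j\}$.
Conjugation acts irreducibly on traceless matrices, with character
$|\tr\,g|^2-1$. Schur's lemma therefore gives
\begin{equation}
\EE_V\|A_f(t)\phi\|^2=\sum_{j,k}\frac{|\tr(g_jg_k^\dagger)|^2-1}{d^2-1}\,
\langle f_j,f_k\rangle\:.
\label{schur}
\end{equation}
The trace vanishes unless $d$ divides $j-k$, in which case it equals
$\sum_xe^{ix(j-k)\alpha}$. Hence
$$ |\tr(g_jg_k^\dagger)|^2=\sum_{p=0}^{d-1}\sum_{|q|<d}a_q\,
e^{2\pi i(j-k)\nu_{pq}}\:,\qquad a_q=1-\frac{|q|}d\:,\qquad
\nu_{pq}=\frac pd+\frac{qK}M\:. $$
The term $p=q=0$ cancels the $-1$ in Eq.~(\ref{schur}), which leaves
$$ \EE_V\|A_f(t)\phi\|^2=\frac1{d^2-1}\sum_{(p,q)\ne(0,0)}a_q\,
\Big\|\int e^{-2\pi i\nu_{pq}\lfloor\kappa u\rfloor}f(u)\,du\Big\|^2 . $$

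The function $e^{2\pi i\nu(y-\lfloor y\rfloor)}$ is periodic, unimodular and of
bounded variation on a period. Its Fourier series gives
$e^{-2\pi i\nu\lfloor y\rfloor}=\sum_mc_me^{-2\pi i(\nu+m)y}$ almost
everywhere, with $\sum_m|c_m|^2=1$ and uniformly bounded partial sums. We may
thus integrate term by term. Write
$\hat f(\xi)=\int e^{-2\pi i\xi u}f(u)du$, and extend the definition of
$\nu_{pq}$ to all integers $p$. The Cauchy--Schwarz inequality yields
\begin{equation}
\EE_V\|A_f(t)\phi\|^2\le\frac1{d^2-1}
\sum_{\substack{p\in{\mathbb Z},\ |q|<d\\(p,q)\ne(0,0)}}
a_q\,\|\hat f(\kappa\nu_{pq})\|^2\:.
\label{lines}
\end{equation}

We next count these frequencies. Assign to $(p,q)$ the integer $m=dp+q$, which
vanishes only for $p=q=0$. The weights $a_q$ of the pairs with a given $m$ add
up to $1$. With $\beta=dK/(dK+1)\ge2/3$, we have
$$ d^2\nu_{pq}=\beta m+(1-\beta)dp\:. $$
If $m\ge1$, then $p\ge0$ and $d^2\nu_{pq}\ge2m/3$. The case $m\le-1$ is
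symmetric. For $\xi>0$, the frequencies in $(0,\xi]$ therefore have total
weight at most $3d^2\xi/2$, and so
$$ \sum_{\xi/2\le\nu_{pq}\le\xi}\frac{a_q}{\nu_{pq}}\le3d^2\:. $$
For $\nu>0$ we have
$\EE_\kappa\|\hat f(\kappa\nu)\|^2=\nu^{-1}\int_\nu^{2\nu}\|\hat f(\xi)\|^2d\xi$,
and similarly for $\nu<0$. Averaging Eq.~(\ref{lines}) over $\kappa$ and using
Plancherel's theorem, we obtain
$$ \EE\|A_f(t)\phi\|^2\le\frac{3d^2}{d^2-1}\int\|\hat f(\xi)\|^2d\xi
\le4\int\|f(u)\|^2du\:. $$
Together with Eq.~(\ref{L2}), this proves Eq.~(\ref{var}).

\vspace{1mm}

{\it Step 5: The fast part.} We integrate by parts as in Ref.~\cite{BFGY},
always keeping the small factor on the right. If $U_G$ is generated by a
Hermitian $G(t)$ and $A(0)=0$, then
$$ \int_0^tU_G(t,t')\dot A(t')\,dt'
=A(t)-i\int_0^tU_G(t,t')G(t')A(t')\,dt'\:. $$
The seminorm of this expression is at most
$(1+T_c\sup\|G\|)\sup_{t'}\tn{A(t')}$. Apply this first to
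$U_s(t,0)-\id=-i\int_0^tU_s(t,t')\tilde H_s(t')dt'$. By Eq.~(\ref{var}) and
assumption $(iii)$,
$$ \tn{U_s(t,0)-\id}\le\tfrac43\lambda\gamma\:. $$
Duhamel's formula reads
$$ U(T_c,0)-U_s(T_c,0)=-i\int_0^{T_c}\!U(T_c,t)\tilde H_f(t)\,dt
-i\int_0^{T_c}\!U(T_c,t)\tilde H_f(t)\big[U_s(t,0)-\id\big]dt\:. $$
Integration by parts bounds the seminorm of the first integral by
$\frac53\delta\gamma$. That of the second is at most
$\delta T_c\cdot\frac43\lambda\gamma\le\frac49\delta\gamma$. Thus
\begin{equation}
\tn{U(T_c,0)-U_s(T_c,0)}\le\tfrac{19}9\delta\gamma
\le10\,\delta\sqrt{T_c\Delta t}\:.
\label{fast}
\end{equation}
Adding Eqs.~(\ref{trunc}), (\ref{slow}) and (\ref{fast}) gives
$$ \tn{U_i-B_i}\le12\,\delta\sqrt{T_c\Delta t}
+\lambda T_c\Big[17e^{-\ell}+\frac{(\lambda T_c)^K}{(K+1)!}\Big]\:, $$
and Eq.~(\ref{main}) follows from Eq.~(\ref{cycles}).

Finally, let $\ell\ge6\ln d$, and let $K$ be the least integer with
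$(K+1)!\ge e^\ell$. Since $(K+1)!\ge2^K$, we have $K\le1+\ell/\ln2$. As
$\ell>4$, it follows that
$\ln M\le\ell/3+\ln(3/2+\ell/\ln2)\le\ell$, so the parameters are admissible.
Stirling's formula gives $K=\Theta(\ell/\ln\ell)$, and hence
$N_c=\Theta(d^2\ell^2)$. The bracket in Eq.~(\ref{main}) is at most
$18e^{-\ell}$. By Eq.~(\ref{Nc}),
$TT_ce^{-2\ell}=T\Delta t\,N_ce^{-2\ell}=O(T\Delta t\,e^{-\ell/2})$, which
proves Eq.~(\ref{main2}).\hfill$\Box$

\vspace{1mm}

{\it Proof of Theorem 2}. Let $\|A\|_F^2=d^{-1}\tr(A^\dagger A)$, and let
$A^\circ$ denote the traceless part of $A$. The Haar average of
$|\langle\psi|U|\psi\rangle|^2$ is $(|\tr\,U|^2+d)/(d^2+d)$, so
\begin{equation}
\epsilon_T\ge\frac d{d+1}\,\EE\|\tilde U(T)^\circ\|_F^2
\ge\frac23\,\EE\|\tilde U(T)^\circ\|_F^2\:.
\label{avg}
\end{equation}
For each of the two bounds in Eq.~(\ref{lower}), we choose a random
Hamiltonian independently of the control. We then bound the average of
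$\|\tilde U(T)^\circ\|_F^2$ from below for every fixed control path.
Exchanging the two averages produces one Hamiltonian for which the bound
holds. Throughout, $\sigma$ is a traceless Hermitian matrix with eigenvalues
$\pm1$, together with one eigenvalue $0$ if $d$ is odd. Thus $\sigma^3=\sigma$
and $\|\sigma\|_F^2\ge2/3$.

For fast noise we adapt Bakhvalov's random-sign argument~\cite{Bakh}. Divide
$[0,T]$ into $2N$ equal intervals, and put $H_f=s_i\delta\sigma$ on the $i$th,
with independent uniform signs $s_i$. At least $N$ intervals have no jump in
their interior. For such an interval, with frame $g$,
$$ \EE_s\big[s_i\tilde U(T)\big]=-i\sin(\delta T/2N)\;
Q_>\,g^\dagger\sigma g\,Q_<\:. $$
Here $Q_<$ and $Q_>$ are the averaged propagators before and after the
interval. They are contractions with
$\|Q_<-\id\|+\|Q_>-\id\|\le\delta T\le1/3$. The traceless part of the right
side therefore has norm at least $\frac23\sin(\delta T/2N)\|\sigma\|_F$.
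Bessel's inequality for the orthonormal functions $s_i$ and Eq.~(\ref{avg})
give
$$ \epsilon_T\ge\Big(\frac23\Big)^4N\sin^2\frac{\delta T}{2N}
\ge\frac{\delta^2T^2}{25N}\:. $$

For slow noise, divide $[0,T]$ into $m=\lceil8N/d^2\rceil$ equal intervals.
Choose one of them, ${\cal I}$, uniformly at random, and let $t_0$ be its
midpoint. With a Haar-random $V$, put
$$ H_s(t)=\mu\,h(t)\,V^\dagger\sigma V\:,\qquad
h(t)=\frac{\sin^2\omega(t-t_0)}{\omega^2(t-t_0)^2}\:,\qquad
\omega=\frac{6m}T\:,\qquad\mu=\lambda_*e^{-36m}\:. $$
Since $|h(t)|\le e^{2\omega|{\rm Im}\,t|}$, we have $\|H_s(t)\|\le\lambda$ for
$|{\rm Im}\,t|<3T$. The integral of $h$ over the real line is
$\eta=\pi/\omega$. The part outside ${\cal I}$ is at most
$4m/(\omega^2T)\le\eta/4$.

With probability at least $1/2$, the interior of ${\cal I}$ contains at most
$2N/m\le d^2/4$ jumps. It then meets $n_0\le\min\{d^2/2,\,2N\}$ of the
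intervals on which $U_c$ is constant. Let $h_j\ge0$ be the integrals of $h$
over all the intervals of constancy. Then $\sum_jh_j\le\eta$ and
$\sum_jh_j^2\ge9\eta^2/(16n_0)$. Equation (\ref{schur}) holds for arbitrary
frames. Applying it to $A=\int_0^TU_c^\dagger H_sU_c\,dt$ and discarding the
nonnegative terms $|\tr(g_jg_k^\dagger)|^2$ with $j\ne k$, we obtain
$$ \EE_V\|A\|_F^2\ge\mu^2\|\sigma\|_F^2\,\frac{d^2\sum_jh_j^2-\eta^2}{d^2-1}
\ge\frac23\,\mu^2\eta^2\Big(\frac9{16n_0}-\frac1{d^2}\Big)
\ge\frac{\mu^2\eta^2}{48N}\:. $$
After averaging over ${\cal I}$, the root mean square of $\|A\|_F$ is at least
$\mu\eta/(10\sqrt N)$. On the other hand,
$$ \|\tilde U(T)-\id+iA\|\le\frac{(\mu\eta)^2}2\le\frac{\mu\eta}{20\sqrt N}\:, $$
because $\mu\eta\le e^{-36}/\sqrt N$. As $A$ is traceless, the root mean square
of $\|\tilde U(T)^\circ\|_F$ is at least $\mu\eta/(20\sqrt N)$. By
Eq.~(\ref{avg}),
$$ \epsilon_T\ge\frac{\mu^2\eta^2}{600N}
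=\frac{\lambda_*^2T^2}{N}\,\frac{\pi^2e^{-72m}}{21600\,m^2}\:. $$
Since $m\le1+8N/d^2$, this is the second bound in
Eq.~(\ref{lower}).\hfill$\Box$

\end{document}
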